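\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent$\blacktriangleright$\ }{\hfill$\blacktriangleleft$\par\medskip}

\begin{document}

\title{A short proof of a subexponential estimate\\ in Shirshov's height theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belov and Kharitonov proved that the words over $l$ letters which are not $n$-divisible have height less than $2^{87}l\,n^{12\log_3 n+48}$ over the words of length less than $n$. We give a short, self-contained proof of the stronger bound
$$20\,l\,n^{\log_2 n+5}.$$
It follows that a word of length at least $20\,l\,d\,n^{\log_2 n+6}$ is $n$-divisible or contains a $d$-th power. The proof counts the places where periodicity breaks down by repeatedly cutting subwords in half. Its only tools are induction and the pigeonhole principle.
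\end{abstract}

\noindent{\bf Keywords:} Shirshov's height theorem, combinatorics on words, $n$-divisibility, Erd\H{o}s--Szekeres theorem, Burnside-type problems.

\section{Introduction}

\subsection{Shirshov's height theorem}

Fix a linearly ordered alphabet of $l$ letters. We write $u\prec v$ if the words $u$ and $v$ differ at some position that they both have, and $u$ has the smaller letter at the first such position. Thus two words are {\em comparable} unless one is a prefix of the other, and words of a given length are linearly ordered. A {\em subword} is a block of consecutive letters, and $|u|$ is the length of $u$.

\begin{definition}
A word $W$ is {\em $n$-divisible} if $W=vu_1\cdots u_n$ for nonempty words $u_1\succ u_2\succ\dots\succ u_n$.
\end{definition}

\begin{definition}
A set of words has {\em height at most $h$} over a set $Y$ if each of its members is a product of at most $h$ powers of words from $Y$. It has {\em essential height at most $h$} over $Y$ if each member is a product of at most $h$ such powers, with words of uniformly bounded length allowed before, between and after them. An algebra has (essential) height at most $h$ if it is spanned by such a set of words in its generators.
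\end{definition}

Shirshov \cite{Sh} proved that the non-$n$-divisible words have finite height over the words of length less than $n$. Only the empty word fails to be $1$-divisible, so we assume $n\geqslant2$ throughout.

\subsection{Estimates for the height}

Shirshov's argument gives a recursive bound. Kolotov \cite{Ko} obtained a doubly exponential bound, and Belov \cite{Be} an exponential one. The main theorem of Belov and Kharitonov \cite{BK} is the subexponential bound
$$\Phi(n,l)=E_1\,l\,n^{E_2+12\log_3 n},\qquad E_1=4^{21\log_3 4+17},\quad E_2=30\log_3 4+10.$$
They also state the variant $2^{40}l\,n^{38+8\log_2 n}$. Their second main result is that, for $d\geqslant n$, a non-$n$-divisible word without $d$-th powers is shorter than
$$\Psi(n,d,l)=2^{18}l\,(nd)^{3\log_3(nd)+13}d^2.$$
Kharitonov's later exposition \cite{Kh} follows the same scheme, with somewhat larger bounds. The lower bound for the height recorded in \cite{BK} is of order $ln^2$.

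The estimate $\Psi$ answered Zelmanov's question on the nilpotency index of rings with the identity $x^d=0$. For nil algebras over a field, Domokos \cite{Do} has since obtained a polynomial bound from the theory of matrix invariants. That result does not bound the height of non-$n$-divisible words.

\subsection{$n$-divisibility and Dilworth's theorem}

Latyshev \cite{La} counted multilinear non-$n$-divisible words by splitting their letters into chains. Following a suggestion of Chelnokov, Belov and Kharitonov applied Dilworth's theorem to the suffixes of an arbitrary word. They introduce a second notion of divisibility for overlapping suffixes, and follow the evolution of all the chains through a hierarchy of lengths. This is done once for power-free words and once more for periodic fragments. An excision algorithm then combines the two estimates.

We keep three ideas from \cite{BK}: the use of chains, recursion over geometrically growing lengths, and the choice of different suffixes in different copies of one subword. Two changes make the proof short. First, we follow a single monotone sequence of {\em disjoint} subwords, which reduces the recursion to Lemma~\ref{halving}. Second, we count a single kind of subword, called a marker. Markers account both for the non-periodic parts of a word and for the ends of its periodic parts, so there are no separate estimates to combine.

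\subsection{Results}

\begin{theorem}\label{main}
Over the words of length less than $n$, the set of non-$n$-divisible words in $l$ letters has height less than
$$20\,l\,n^{\log_2 n+5}$$
and essential height less than $4\,l\,n^{\log_2 n+5}$.
\end{theorem}

Since $20<E_1$, $5<E_2$ and $\log_2 n<12\log_3 n$, this implies the main theorem of \cite{BK} for all $n$ and $l$. It implies the variant with $\log_2 n$ as well. The next statement improves $\Psi$ and does not need $d\geqslant n$.

\begin{theorem}\label{powers}
Let $d\geqslant1$. A word in $l$ letters of length at least $20\,l\,d\,n^{\log_2 n+6}$ is $n$-divisible or has a subword $y^d$ with $0<|y|<n$.
\end{theorem}

\begin{corollary}\label{alg}
Let $A$ be an associative algebra with $l$ generators over a commutative ring.

a) If $A$ satisfies an admissible identity of degree $n$ (one with coefficient $1$ at a monomial of top degree), then the bounds of Theorem~\ref{main} hold for $A$.

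b) If $A$ satisfies $x^d=0$ with $d\geqslant2$, then every product of at least $20\,l\,d^{\log_2 d+7}$ elements of $A$ is zero.
\end{corollary}

\section{Periodicity and $n$-divisibility}

\subsection{Plan of the proof}

We cut a non-$n$-divisible word along as many disjoint markers as possible. The pieces in between are almost periodic (Lemma~\ref{periodic}), so it is enough to count the markers. None of them is repeated $n$ times (Lemma~\ref{repeat}), so a sizeable proportion of them form a strictly increasing sequence (Lemma~\ref{ES}). Lemma~\ref{halving} bounds the length of such a sequence.

\subsection{Rows and markers}

\begin{definition}
Nonempty words $u_1,\dots,u_N$ form a {\em row} in $W$ if
$$W=w_0u_1w_1\cdots u_Nw_N$$
for some, possibly empty, words $w_i$.
\end{definition}

A row remains a row if we delete some terms or replace terms by nonempty subwords of themselves. Appending letters to two comparable words does not change their order. Hence {\em a word with a row $u_1\succ\dots\succ u_n$ is $n$-divisible}, by means of the blocks $u_iw_i$.

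\begin{definition}
A {\em marker} is a word of length $2n-1$ whose suffix of length $n$ occurs in it only once.
\end{definition}

Thus $c_1\cdots c_{2n-1}$ is not a marker exactly when, for some $q$ with $1\leqslant q<n$, we have $c_t=c_{t-q}$ at each of the last $n$ positions $t$.

\begin{lemma}\label{repeat}
A word with a row of $n$ equal markers is $n$-divisible.
\end{lemma}

\begin{pf}
The marker has $n$ suffixes of length at least $n$. If one of them were a prefix of a longer one, the last $n$ letters of the marker would also occur earlier in it. So these suffixes are pairwise comparable, and we can list them as $z_1\succ\dots\succ z_n$. Taking $z_i$ from the $i$-th copy of the marker gives a decreasing row.
\end{pf}

The next lemma is in the spirit of the periodicity theorem of Fine and Wilf \cite{FW}. We prove it directly.

\begin{lemma}\label{periodic}
A word that contains no marker has the form $xy^e$ with $|x|,|y|<n$.
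\end{lemma}

\begin{pf}
Let the word be $c_1\cdots c_L$. If $L\leqslant2n-2$, cut it into two words of length less than $n$. Otherwise, its first $2n-1$ letters do not form a marker, so there is $q$ with $1\leqslant q<n$ such that
\begin{equation}\label{per}
c_t=c_{t-q}
\end{equation}
for $n\leqslant t\leqslant2n-1$.

We extend \eqref{per} to $2n\leqslant t\leqslant L$ by induction on $t$. The $2n-1$ letters ending at position $t$ do not form a marker either. So there is $p$ with $1\leqslant p<n$ such that $c_i=c_{i-p}$ for $t-n<i\leqslant t$. Use this for $i=t$ and $i=t-q$, and use \eqref{per} at the position $t-p$, which lies between $n$ and $t-1$:
$$c_t=c_{t-p}=c_{t-p-q}=c_{t-q}.$$

Thus $c_{n-q}\cdots c_L$ has period $q$. Remove blocks of length $q$ from the right end of the word until fewer than $n$ letters remain. The removed blocks lie in the periodic part, so they all equal one word $y$. What remains is $x$.
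\end{pf}

\section{Estimates for increasing rows}

In this section $W$ is a non-$n$-divisible word in $l$ letters. In place of Dilworth's theorem we need only the Erd\H{o}s--Szekeres lemma \cite{ES}, with its standard proof by labels (cf.\ \cite{Se}).

\begin{lemma}\label{ES}
Every row in $W$ that consists of $N$ words of equal length has a non-decreasing subsequence with at least $N/(n-1)$ terms.
\end{lemma}

\begin{pf}
Label each term with the largest number of terms in a strictly decreasing subsequence that ends at it. As $W$ is not $n$-divisible, the labels lie in $\{1,\dots,n-1\}$. A term that is smaller than an earlier term has a larger label than that term. So the terms with the most frequent label form the required subsequence.
\end{pf}

\begin{lemma}[Main lemma]\label{halving}
Let $k\geqslant0$ be an integer, and let $u_1\prec\dots\prec u_N$ be a row in $W$ whose terms have a common length $m\leqslant2^k$. Then
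$$N\leqslant l\,(2n-2)^k.$$
\end{lemma}

\begin{pf}
We use induction on $k$. If $m=1$, the terms are distinct letters and $N\leqslant l$. This covers $k=0$.

Let $m\geqslant2$. Write $u_i=u_i'u_i''$ with $|u_i'|=\lfloor m/2\rfloor$ and $|u_i''|=\lceil m/2\rceil$. Both lengths lie between $1$ and $2^{k-1}$. The left halves $u_i'$ are non-decreasing, because the $u_i$ increase. By Lemma~\ref{ES}, we can keep at least $N/(n-1)$ indices along which the right halves $u_i''$ are non-decreasing too.

Put $B=l(2n-2)^{k-1}$. Along the kept indices, each half takes at most $B$ values: choosing one occurrence of each value gives a strictly increasing row, to which the induction hypothesis applies. Being monotone, each half therefore changes at most $B-1$ times. But the $u_i$ are distinct, so at least one half changes between any two consecutive kept indices. Hence
$$\frac{N}{n-1}\leqslant 1+2(B-1)<2B,$$
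which gives the claim.
\end{pf}

\section{Completion of the proofs}

\subsection{Proof of Theorem \ref{main}}

\begin{pf}
Let $W$ be non-$n$-divisible. Write
$$W=U_0R_1U_1\cdots R_sU_s,$$
where the $R_i$ are markers and $s\geqslant0$ is as large as possible.

By Lemma~\ref{ES}, at least $s/(n-1)$ of the $R_i$ form a non-decreasing row. By Lemma~\ref{repeat}, no value occurs in this row more than $n-1$ times. Deleting repetitions leaves a strictly increasing row of at least $s/(n-1)^2$ words of length $2n-1$. Lemma~\ref{halving}, with $k=\lceil\log_2n\rceil+1$, gives
$$s\leqslant l\,(n-1)^2(2n-2)^k.$$
Since $k<\log_2 n+2$, we obtain
$$s+1<l\,n^2(2n)^{\log_2n+2}=4\,l\,n^{\log_2n+5}.$$

By the maximality of $s$, no $U_i$ contains a marker. So $U_i=x_iy_i^{e_i}$ with $|x_i|,|y_i|<n$, by Lemma~\ref{periodic}. Thus $W$ consists of $s+1$ powers $y_i^{e_i}$ and of the words $x_0,R_1x_1,\dots,R_sx_s$, which are shorter than $3n$. This bounds the essential height.

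Finally, each $R_i$ is a product of three words of lengths $n-1$, $n-1$ and $1$. So $W$ is a product of at most
$$2(s+1)+3s<20\,l\,n^{\log_2n+5}$$
powers of words of length less than $n$.
\end{pf}

\subsection{Proof of Theorem \ref{powers} and Corollary \ref{alg}}

\begin{pf}
Suppose that $W$ is not $n$-divisible and has no subword $y^d$ with $0<|y|<n$. Then each of the powers given by Theorem~\ref{main} is shorter than $nd$. Hence $|W|<20\,l\,d\,n^{\log_2n+6}$, which proves Theorem~\ref{powers}.

The corollary follows by Shirshov's standard reduction. Linearizing an admissible identity of degree $n$ gives an identity
$$x_1\cdots x_n=\sum_{\sigma\ne1}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}.$$
If $u_1\succ\dots\succ u_n$, every nontrivial permutation of the $u_i$ makes $vu_1\cdots u_n$ lexicographically smaller. By induction, every word in the generators is a linear combination of non-$n$-divisible words of the same length. This proves a). For b), take $n=d$. By Theorem~\ref{powers}, each non-$d$-divisible word of length at least $20\,l\,d^{\log_2d+7}$ contains a $d$-th power, and so vanishes in $A$.
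\end{pf}

\section{Comments}

Belov and Kharitonov raise the question of a polynomial bound for the height. We do not settle it, but the proof isolates the difficulty.

Let $h$ be the height of the set of non-$n$-divisible words in $l$ letters. Let $M$ be the largest number of terms in a strictly increasing row of words of length $2n-1$ in such a word. The proof of Theorem~\ref{main} gives $h\leqslant5(n-1)^2M+2$. Conversely, consider a product of $h$ powers of words shorter than $n$. At most $n-1$ distinct subwords of length $2n-1$ lie inside each power, and at most $2n-2$ cross each boundary between powers. Hence $M\leqslant3(n-1)h$. So the height is polynomially bounded in $n$ and $l$ if and only if Lemma~\ref{halving} holds with a polynomial bound for $m=2n-1$.

\end{document}
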